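\documentclass[10pt]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\def\op#1{\expandafter\def\csname#1\endcsname{\operatorname{#1}}}
\op{Char}\op{Perm}\op{Irr}\op{Ind}\op{Gal}\op{Aut}\op{Hom}\op{tr}\op{Tr}\op{diag}
\op{GL}\op{SL}\op{PSL}\op{PGL}\op{GU}\op{SU}\op{PSU}\op{Sp}\op{PSp}
\def\C{{\rm C}}
\def\CH{{\rm\hat C}}
\def\Q{\mathbb Q}
\def\Z{\mathbb Z}
\def\F{\mathbb F}
\def\gen#1{\langle#1\rangle}

\begin{document}
\title[Virtual permutation representations of simple groups]{Virtual permutation representations of simple groups of Lie type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the finite simple groups of Lie type in which every rational representation is a $\Z$-linear combination of permutation representations. For the other groups we determine the multiple that is needed, exactly for $\PSL_n(q)$ and up to a bounded factor in general. For symplectic and orthogonal groups it grows linearly with the rank, even over $\F_2$. The proofs rest on a direct sum decomposition of the obstruction group that holds for all finite groups.
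\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finite group. Its virtual permutation characters, the characters of its virtual rational representations, and its $\Q$-valued virtual characters form lattices $\Perm(G)\subseteq R_\Q(G)\subseteq\Char_\Q(G)$. By Artin's induction theorem, the quotients
$$
\C(G)=\frac{R_\Q(G)}{\Perm(G)}\qquad\text{and}\qquad\CH(G)=\frac{\Char_\Q(G)}{\Perm(G)}
$$
are finite. Ritter and Segal \cite{Ri,Seg} proved that $\C(G)=1$ for groups of prime power order, whereas $\C(C_3\times Q_8)\ne1$ \cite[Exc.~13.4]{Ser}. Nilpotent groups were treated by Rasmussen \cite{Ra}, and Weyl groups by Solomon and Kletzing \cite{So,Kl}. Building on \cite{Be,HT}, Bartel and Dokchitser \cite{BD} determined both quotients for all quasi-elementary groups.

Much less has been known about simple groups. The quotients are trivial for alternating groups and for $\PSL_2(q)$, see \cite{So} and \cite[\S1, \S5]{BD}. In the other direction, \cite[\S6]{BD} shows that for $n\ge4$ and $p$ prime, the exponent of $\CH(\PSL_n(p))$ is divisible by the 2-part of $\gcd(n,p-1)$. Our first result decides triviality for all simple groups of Lie type. We count the Tits group as sporadic.

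\begin{theorem}\label{main1}
Let $S$ be a finite simple group of Lie type. Then $\CH(S)=1$ if and only if $S$ is isomorphic to one of
\begin{itemize}
\item $\PSL_2(q)$;
\item $\PSL_n(q)$, where $n\ge3$, $q$ is a power of the prime $p$, and the $2$-part of $\gcd(n,q-1)$ divides $\frac{q-1}{p-1}$;
\item $\Sp_4(2^a)$, $G_2(4^a)$, ${}^2B_2(2^{2a+1})$ or ${}^2G_2(3^{2a+1})$.
\end{itemize}
Moreover, $\C(S)=1$ if and only if $S$ is one of these, or $\PSU_3(2^a)$, or $\PSU_5(4)$.
\end{theorem}

So failure is the rule, and the smallest simple group with $\C(S)\ne1$ is $\PSU_3(3)$. The second result measures the failure. Write $e(G)$ for the exponent of $\CH(G)$.

\begin{theorem}\label{main2}
Let $S$ be a simple group of Lie type over $\F_q$, of characteristic $p$, and let $t$ be the $2$-part of $p-1$.
\begin{enumerate}
\item If $S=\PSL_n(q)$ with $n\ge3$, then the exponents of $\C(S)$ and $\CH(S)$ both equal the $2$-part of the order of the image of $\F_p^\times$ in $\F_q^\times/\F_q^{\times n}$.
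\item If $S=\PSU_n(q)$ with $n\ge3$, then $e(S)=2$ for even $q$, and $e(S)\in\{t,2t,4t\}$ for odd $q$.
\item Let $q$ be even, and let $S=\Sp_N(q)$ with $N\ge6$, or $S=\Omega^\pm_N(q)$ with $N\ge8$. Let $N^*$ be the largest power of $2$ with $3N^*\le N$, respectively $3N^*<N$. Then $e(S)=N^*$ if $N^*\ge8$, and $e(S)\in\{2,4\}$ otherwise.
\item Let $q$ be odd, and let $S$ be symplectic of dimension $N\ge4$ or orthogonal of dimension $N\ge7$. Then $e(S)$ is a power of $2$, and
$$\max(t/2,\,N/6)\le e(S)\le\max(4t,\,8N).$$
\item If $S$ is of exceptional type other than ${}^2G_2$, then $t$ divides $e(S)$, and $e(S)/t$ is bounded by an absolute constant.
\end{enumerate}
In {\rm(2)--(5)}, the exponent of $\C(S)$ is at least half of the lower bound given for $e(S)$.
\end{theorem}

This determines the exponents of $\C(S)$ and $\CH(S)$ up to a bounded factor for all finite simple groups. The bound of \cite{BD} for $\PSL_n(p)$ turns out to be exact. There the rank and the characteristic must both grow for the exponent to be large. In general either one suffices: the exponent of $\C(S)$ is unbounded for $S=\PSU_3(p)$, and also for $S=\Sp_{2n}(2)$. We do not compute $\C(S)$ for the sporadic groups, nor the bounded factors left open in Theorem \ref{main2}.

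By induction theory \cite{So,Dr}, $\CH(G)$ is detected on quasi-elementary subgroups, and in \cite[\S3]{BD} it is described as the image of a map between their $\CH$'s. In \S\ref{sSum} we refine this to a direct sum decomposition. Each summand measures whether characters of a centraliser extend rationally to the corresponding normaliser, and can be studied on its own. Upper bounds are proved in \S\ref{sClass} and \S\ref{sSmall}, and lower bounds in \S\S\ref{sTwo}--\ref{sSp}.

Two ideas come from the representation theory of reductive groups. Multiplicity one in Gelfand--Graev type characters was applied to Schur indices by Zelevinsky \cite{Ze} and Ohmori \cite{Oh}, among others, and to extending characters of $\SL_n$ and $\SU_n$ by Cabanes and Sp\"ath \cite[\S4]{CS}. We adapt these arguments in \S\ref{sClass}. The use of Frobenius eigenvalues to find fields of values, as in \S\ref{sSp}, comes from the theory of unipotent characters, see \cite{Lu1,DM}.

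\subsection*{Notation}
For a prime $\ell$, an integer $n$ and a character $\chi$ we write

\smallskip
\begin{tabular}{lll}
$n_\ell$ &=& the largest power of $\ell$ dividing $n$,\\
$M_{(\ell)}$ &=& $M\otimes\Z_{(\ell)}$, for an abelian group $M$,\\
$\zeta_n$ &=& a primitive $n$-th root of unity,\\
$\Char(G)$ &=& the ring of virtual complex characters of $G$,\\
$\tr\chi$ &=& the sum of the distinct Galois conjugates of $\chi$,\\
$m(\chi)$ &=& the Schur index of $\chi\in\Irr(G)$ over $\Q$.
\end{tabular}
\smallskip

\noindent
Throughout, $q$ is a power of the prime $p$, and $t=(p-1)_2$. An irreducible character is \emph{quaternionic} if its Frobenius--Schur indicator is $-1$.

\section{Basic facts}

We use the following results without further comment.
\begin{itemize}
\item If $P$ is an $\ell$-group, then $R_\Q(P)=\Perm(P)$ \cite{Ri,Seg}.
\item An irreducible character $\xi$ of an $\ell$-group has $m(\xi)=1$, unless $\ell=2$ and $\xi$ is quaternionic. In that case $m(\xi)=2$, and $\xi$ is realisable over every extension of $\Q(\xi)$ that splits Hamilton's quaternions \cite{Ro}.
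\item For any irreducible character $\chi$, the field $\Q(\chi)$ contains $\zeta_{m(\chi)}$ \cite{BS}.
\item If $\bar G$ is a quotient of $G$, then $\CH(\bar G)$ embeds in $\CH(G)$ \cite[Lemma 2.1]{BD}.
\end{itemize}

Let $K$ be a normal subgroup of an $\ell$-group $P$, with $P/K$ abelian. For $\xi\in\Irr(K)$, let $[\xi]$ be the sum of the orbit of $\xi$ under $P$ and the Galois group. These sums form a basis of the $P$-invariants in $\Char_\Q(K)$. Call a class function on $K$ \emph{extendible} if it is the restriction of an element of $R_\Q(P)_{(\ell)}$.

\begin{lemma}\label{ext}
Let $f\in\Char_\Q(K)_{(\ell)}$ be $P$-invariant.
\begin{enumerate}
\item If $K\le P_0\le P$ and $f$ extends to $R_\Q(P_0)_{(\ell)}$, then $[P:P_0]f$ is extendible. In particular, $2[P:K]f$ is extendible.
\item If $K$ is abelian and has a complement in $P$, then $f$ is extendible.
\item Let $\ell=2$, and let $w\ge4$ be a power of $2$ that annihilates $P/K$. If $f$ extends to $\Char(P)_{(2)}$, then $wf$ is extendible.
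\end{enumerate}
\end{lemma}

\begin{proof}
(1) Induce from $P_0$ to $P$.

(2) Let $B$ be the stabiliser of $\tr\xi$ in the complement. Let $K$ act on $\Q(\xi)$ through $\xi$, and $B$ by field automorphisms. Inducing to $P$ gives an extension of $[\xi]$.

(3) The irreducible characters $\pi$ of $P$ above $\xi$ are twists of one another by characters of $P/K$. So $\mu=\langle\pi|_K,\xi\rangle$ depends only on $[\xi]$, and by assumption it divides the coefficient of $[\xi]$ in $f$. Let $\Gamma\le\Z_2^\times$ be the stabiliser of $\pi|_K$ under the Galois action, and $O$ the $\Gamma$-orbit of $\pi$. Then $m(\pi)\tr\pi$ restricts to $m(\pi)|O|\mu[\xi]$, compare \cite[\S4]{BD}. As $m(\pi)|O|$ is a power of 2, it suffices to show that it is at most $w$.

Write $\pi^\gamma=\pi\otimes b_\gamma$, with $b_\gamma$ in the character group of $P/K$ modulo the stabiliser of $\pi$. In additive notation, $b_{\gamma\delta}=b_\gamma+\gamma b_\delta$. So the orbit of $\pi$ under $\gamma$ has size at most the order of $b_\gamma$. If $-1\notin\Gamma$, then $\Gamma$ is procyclic and $m(\pi)=1$, and we are done. Otherwise $\Gamma$ is topologically generated by $-1$ and some $\gamma\equiv1\bmod4$. Computing $b_{-\gamma}$ in two ways gives $2b_\gamma=(1-\gamma)b_{-1}$, so $b_\gamma$ has order at most $w/2$. Hence $|O|\le w$, and $|O|\le w/2$ if $\pi$ is real. Since $m(\pi)=1$ for non-real $\pi$, the claim follows.
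\end{proof}

\begin{lemma}\label{multone}
Let $R\trianglelefteq\tilde R$ be finite groups, $L$ a sufficiently large cyclotomic field, $k$ a subfield, and $\Gamma=\Gal(L/k)$. Let $\xi\in\Irr(R)$ have stabiliser $\Delta$ in $\tilde R\times\Gamma$. Suppose that $H\le R$ and $\psi\in\Irr(H)$ satisfy $\langle\xi|_H,\psi\rangle=1$. Let $D\le\Delta$ normalise $H$, with $D\cap R=1$, and suppose that the $LH$-module affording $\psi$ extends to a semilinear representation of $H\rtimes D$. Then $[\Delta:RD]$ times the sum of the $(\tilde R\times\Gamma)$-orbit of $\xi$ extends to a representation of $\tilde R$ over $k$.
\end{lemma}

\begin{proof}
Let $M$ be an $LR$-module affording $\xi$. Each $\delta\in D$ is implemented by a semilinear bijection of $M$, unique up to a scalar. It preserves the $\psi$-isotypic subspace, and we normalise it to agree there with the given action. This makes $M$ a semilinear representation of $RD$. Now induce to $\tilde R\times\Gamma$ and take $\Gamma$-invariants.
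\end{proof}

\begin{lemma}\label{fourier}
Let $H$ be an extraspecial $2$-group of order $2n^2$, generated by elementary abelian subgroups $B,B'$ of order $n$. Let $\sigma\in\Aut H$ preserve $\{B,B'\}$. If $n$ is a square, then the faithful irreducible character of $H$ extends to a rational representation of $H\rtimes\gen\sigma$.
\end{lemma}

\begin{proof}
The character is induced from a sign character of $Z(H)B$, so it is afforded over $\Q$, and the $B$-fixed vectors form a line $\Q v$. Let $\Phi$ be a rational operator implementing $\sigma$. If $\sigma B=B$, scale it so that $\Phi v=v$. Otherwise scale it so that $\Phi v=n^{-1/2}\sum_{b'\in B'}b'v$. Then $\Phi^2v=n^{-1}\sum_{b,b'}bb'v=v$. In both cases the scalar $\Phi^{|\sigma|}$ is 1.
\end{proof}

\begin{lemma}\label{borel}
Let $\mathbf H$ be a connected reductive normal subgroup of an algebraic group $\mathbf N$ in characteristic $2$, both stable under a Steinberg endomorphism $F$. If a $2$-subgroup $P\le\mathbf N^F$ contains a Sylow $2$-subgroup $K$ of $\mathbf H^F$, then $K$ has a complement in $P$.
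\end{lemma}

\begin{proof}
The number of $F$-stable Borel subgroups of $\mathbf H$ is odd, so $P$ normalises one. Its $F$-stable maximal tori are permuted simply transitively by $K$. The stabiliser in $P$ of one of them is a complement.
\end{proof}

\section{$\CH(G)$ as a direct sum}\label{sSum}

Fix a prime $\ell$. For an element $x\in G$ of order prime to $\ell$, we use the following notation in the rest of the paper:

\smallskip
\begin{tabular}{lll}
$Z_x$, $N_x$ &=& the centraliser and the normaliser of $\gen x$ in $G$,\\
$P$ &=& a Sylow $\ell$-subgroup of $N_x$,\\
$K$ &=& $P\cap Z_x$,\\
$A$ &=& $P/K$, a subgroup of $\Aut\gen x$,\\
$\chi_x$ &=& the function $y\mapsto\chi(xy)$ on $K$, for a class function $\chi$.
\end{tabular}
\smallskip

\noindent
Call $f\in\Char_\Q(K)_{(\ell)}$ \emph{stable} if it agrees on elements that are conjugate in $N_x$. Then $f$ may be viewed as a function on all $\ell$-elements of $Z_x$. Put
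$$
X_x=\{\text{stable }f\}\big/\{\text{stable and extendible }f\}.
$$
By Lemma \ref{ext}(1), this group is annihilated by $2|A|$.

\begin{lemma}\label{tau}
Let $\psi$ be a linear character of $\gen x$ whose order is the product of the primes dividing $|x|$. For $\xi\in\Irr(K)$, the character $\tau_\xi=\Ind_{\gen x\times K}^{\gen x\rtimes P}\psi\xi$ is irreducible, and $(\tr\tau_\xi)_x=\pm[\xi]$.
\end{lemma}

\begin{proof}
As $\ell\nmid|x|$, the stabiliser of $\psi$ in $A$ is trivial. So $\tau_\xi$ is irreducible, and $\tr\tau_\xi$ restricts to $(\tr\psi)[\xi]$ on $\gen x\times K$. Finally, $\tr\psi(x)=\pm1$.
\end{proof}

\begin{lemma}\label{lift}
Let $\mathcal R$ be $\Perm$, $R_\Q$ or $\Char_\Q$, and let $\rho\in\mathcal R(\gen x\rtimes P)_{(\ell)}$ be such that $\rho_x$ is stable. Then there is $\chi\in\mathcal R(G)_{(\ell)}$ with $\chi_x=\rho_x$, and with $\chi_{x'}=0$ for all $\ell'$-elements $x'$ that are not conjugate into $\gen x$.
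\end{lemma}

\begin{proof}
Let $Q=\gen x\rtimes P$, and let $\pi$ be the permutation character of $P$ on $N_x/Q$. Its values are prime to $\ell$, so $\pi^{-1}$ is a polynomial in $\pi$ over $\Z_{(\ell)}$. Inflate it to $Q$ and put $\chi=\Ind_Q^G(\rho\pi^{-1})$. The vanishing is clear. For $y\in K$, the cosets in $G/Q$ fixed by $xy$ are those in $N_x/Q$ fixed by $y$. There are $\pi(y)$ of them. As $\rho$ is $\Q$-valued and $\rho_x$ is stable, each contributes $\rho_x(y)/\pi(y)$ to $\chi(xy)$.
\end{proof}

\begin{theorem}\label{sum}
For every finite group $G$, the map $\chi\mapsto(\chi_x)_x$ induces an isomorphism
$$
\CH(G)_{(\ell)}\;\cong\;\bigoplus_{\gen x}X_x,
$$
where $\gen x$ runs over the cyclic $\ell'$-subgroups of $G$ up to conjugacy.
\end{theorem}

\begin{proof}
Let $\chi\in\Char_\Q(G)$. The multiplicities $\langle\chi_x,\xi\rangle$ lie in $\Z[\zeta_{|x|}]\cap\Q(\zeta_{|K|})=\Z$. The function $\chi_x$ is stable because $\chi(xy)$ depends only on $\gen{xy}$. If $\chi$ is the character of a $G$-set, then $\chi_x$ extends to the character of $P$ on the fixed points of $x$. So the map is well defined.

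By Lemma \ref{tau}, every stable function has the form $\rho_x$. Surjectivity follows from Lemma \ref{lift}, by descending induction on $|x|$.

Now suppose that all $\chi_x$ are extendible, and choose $x$ of maximal order with $\chi_x\ne0$. By the Ritter--Segal theorem, $\chi_x=\rho_x$ with $\rho$ inflated from $\Perm(P)_{(\ell)}$. Subtract from $\chi$ the element of $\Perm(G)_{(\ell)}$ given by Lemma \ref{lift}, and repeat. In the end all $\chi_x$ vanish, and so does $\chi$.
\end{proof}

\begin{corollary}\label{test}
Let $\ell=2$, let $f$ be stable of order $o$ in $X_x$, and let $Y$ be a $2$-subgroup of $N_x$. Then $o$ divides $e(G)$, and the following hold.
\begin{enumerate}
\item If $Y$ is cyclic and $1\ne\eta\in\Irr(Y\cap Z_x)$, then $[Y:Y\cap Z_x]$ divides $o\langle f,\eta\rangle$.
\item If $Y$ has a unique involution $z$, and $z\in Z_x$, then $|Y|$ divides $o(f(1)-f(z))$.
\item If $Y\le Z_x$ and $f|_Y$ contains a quaternionic character with odd multiplicity, then $o>1$.
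\item If $m(\tau_\xi)=1$ for all constituents $\xi$ of $f$, then $\C(G)$ has an element of order $o$. If all constituents are $\Q$-valued, then $\C(G)$ has exponent at least $o/2$.
\end{enumerate}
\end{corollary}

\begin{proof}
The function $of$ on $Y\cap Z_x$ extends to $\Perm(Y)_{(2)}$. This gives (3). It gives (1) because the extensions of $\eta$ to $Y$ are Galois conjugate, and (2) because in any $Y$-set, $Y$ acts freely on the points moved by $z$. Part (4) follows from Lemmas \ref{tau} and \ref{lift}; note that if $\xi$ is $\Q$-valued, then $\zeta_4\notin\Q(\tau_\xi)$, and so $m(\tau_\xi)\le2$.
\end{proof}

\section{Classical groups}\label{sClass}

Let $I=I(V)$ be a general linear, unitary, symplectic or orthogonal group, where $V$ has dimension $N$ over $\F=\F_q$, or over $\F=\F_{q^2}$ in the unitary case. Let $G$ be the corresponding group $\SL$, $\SU$, $\Sp$ or $\Omega$. We use the standard description of classes and centralisers in $I$, see \cite{Wa} and \cite[IV]{SS}.

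Let $x=su$ be the Jordan decomposition of an $\ell'$-element of $G$. If $u\ne1$, then $\ell\ne p$, and $A$ acts on $\gen u$ through the Teichm\"uller lift of a character $c\colon A\to\F_p^\times$. If $u=1$, put $c=1$. Write $J_j=\F_p[u]/(u-1)^j$ for the Jordan block of size $j$. For $a\in\F_p^\times$, let $[a]$ be the ring automorphism of $J_j$ that raises $u$ to the Teichm\"uller lift of $a$. The maximal ideal has a generator $\epsilon$ with $[a]\epsilon=a\epsilon$ for all $a$, so $\det[a]=a^{j(j-1)/2}$. For odd $p$, the coefficient of $\epsilon^{j-1}$ in $v\cdot[-1]v'$ is a non-degenerate $u$-invariant $(-1)^{j-1}$-symmetric form. It is preserved by the operators
$$
\lambda(b)=b^{1-j}[b^2]\quad\text{on }\F\otimes J_j\qquad(b\in\F_q^\times,\ b^2\in\F_p^\times),
$$
which have determinant 1.

Put $V_0=\ker(s^2-1)$ in the symplectic and orthogonal cases, and $V_0=0$ otherwise. Then
$$
V=V_0\oplus V',\qquad V'=\bigoplus_iE_i^{m_i}\otimes_{\F_p}J_{j_i},
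$$
with distinct pairs $(E_i,j_i)$. Here $E_i$ is a quotient of the group algebra $\F\gen s$. It is a field or, in the presence of a form, possibly a product of two fields interchanged by the adjoint involution. The centraliser of $x$ in $I(V')$ is the semidirect product of a $p$-group and $R'=\prod R_i$, where $R_i$ is the general linear or the unitary group of $E_i^{m_i}$. So each $R_i$ has the form $\GL_m(q^d)$ or $\GU_m(q^d)$.

The group $A$ acts on $\F\gen s$ and permutes the pairs $(E_i,j_i)$, preserving $m_i$. It therefore acts on $V'$, coordinatewise on the $E_i^{m_i}$ and by $[c(a)]$ on the $J_j$. This \emph{standard action} induces the given action on $\gen x$, normalises $R'$, and has determinant $\pm c(a)^n$ for some $n$.

We will use the following remark repeatedly. If $K\le R\le Z_x$, then by Lemma \ref{lift} a stable $f$ extends by zero to an element of $\Char_\Q(R)_{(\ell)}$, invariant under the normaliser of $R$ in $N_x$. So to extend a multiple of $f$, it is enough to extend that multiple of each orbit sum of irreducible characters of $R$.

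\begin{proposition}\label{upperL}
The exponent of $\CH(\PSL_n(q))_{(2)}$ divides the order of the image of $\F_p^\times$ in $\F_q^\times/\F_q^{\times n}$.
\end{proposition}

\begin{proof}
It suffices to treat $\SL_n(q)/Z$, where $Z$ is the Sylow 2-subgroup of the centre. Elements of odd order lift uniquely to $\SL_n(q)$, compatibly with normalisers. Let $R=(R'\cap\SL_n)/Z$ and $\tilde R=(R'A\cap\SL_n)/Z$. We apply Lemma \ref{multone}, with $\Gamma$ the Sylow 2-subgroup of $\Gal(L/\Q)$. Then $[k:\Q]$ is odd, so extensions over $k$ suffice.

For a partition $\mu$ of $m$, let $\psi_\mu$ be the linear character of the unitriangular subgroup of $\GL_m(E)$ given by $\zeta_p^{\Tr\sum g_{a,a+1}}$, where $\Tr$ is the absolute trace and the sum omits the partial sums $a$ of $\mu$. Every irreducible character of $\GL_m(E)$ contains some $\psi_\mu$ exactly once \cite[\S12]{Ze}.

Let $\xi\in\Irr(R)$ lie under $\xi'=\bigotimes\xi_i\in\Irr(R')$. Let $\mu_i$ be the lexicographically largest partition for which $\psi_{\mu_i}$ occurs exactly once in $\xi_i$, and put $\psi=\bigotimes\psi_{\mu_i}$. Since $R'$ normalises $\tilde R$, we may replace $\xi$ by a conjugate and assume that it is the unique constituent of $\xi'$ that contains $\psi$.

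If $\gamma\in\Gamma$ sends $\zeta_p$ to $\zeta_p^{\bar\gamma}$, let $h_\gamma\in R'$ have components $\diag(1,\bar\gamma,\bar\gamma^2,\dots)^{\pm1}$, with the sign chosen so that $(h_\gamma,\gamma)$ fixes every $\psi_\mu$. These elements commute with $A$. Now let $(a,\gamma)$ lie in $\Delta/R\le A\times\Gamma$. It sends $\xi'$ to a twist by a character of the determinant, so it preserves the family $(\mu_i)$. Hence $(ah_\gamma,\gamma)$ fixes both $\psi$ and $\xi$. Consider the homomorphism
$$
\Delta/R\longrightarrow\F_p^\times\longrightarrow\F_q^\times/\F_q^{\times n},\qquad(a,\gamma)\mapsto\det(ah_\gamma).
$$
On its kernel we can multiply $ah_\gamma$ by a scalar of 2-power order, unique modulo $Z$, to make the determinant 1. This lifts the kernel to a subgroup $D\le\Delta$ that fixes the linear character $\psi$, and Lemma \ref{multone} applies.
\end{proof}

For the other groups we replace Zelevinsky's characters by Kawanaka's. A partition $\mu$ of $m$ determines a Dynkin grading of the natural module of $\GL_m(q^d)$ or $\GU_m(q^d)$, and an element $y$ of the Lie algebra of degree $-2$ and Jordan type $\mu$. Let $H_\mu$ and $H'_\mu$ consist of the group elements $1+X$ with $X$ in degrees $\ge1$ and $\ge2$, respectively. The character $\theta_\mu(1+X)=\zeta_p^{\Tr\operatorname{trace}(yX)}$ of $H'_\mu$ is fully ramified in $H_\mu$. From now on, $\psi_\mu$ denotes the irreducible character of $H_\mu$ above it.

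\begin{theorem}[Kawanaka {\cite[3.2.18, 3.2.24]{Ka}}, see also {\cite[\S4.2]{CS}}]\label{kaw}
In any characteristic, every irreducible character of $\GL_m(q^d)$ or $\GU_m(q^d)$ contains some $\psi_\mu$ exactly once.
\end{theorem}

\begin{proposition}\label{upperU}
For $G=\SL$, $\SU$, $\Sp$ or $\Omega$, the exponent $e(G)$ is a power of $2$. For $G=\SU_n(q)$, it divides $2$ if $q$ is even, and $4t$ if $q$ is odd.
\end{proposition}

\begin{proof}
Assume that $\ell$ is odd, or that $\ell=2$ and $G$ is unitary. Put $k=\Q(\zeta_p)$ for odd $p$, and $k=\Q(\zeta_4)$ for $p=2$.

{\bf Step 1} (a complement). For odd $\ell$ put $A_0=A$, and modify the standard action by letting $a$ act on the blocks $J_j$ as $\lambda(b)$, where $b$ is the square root of $c(a)$ of odd order. For $\ell=2$, let $A_0$ be the subgroup on which $c$ and the determinant are trivial. Its index divides $2t$, and is 1 if $p=2$.

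Let $A_i$ be the stabiliser of $i$ in $A_0$, and $E'_i\subseteq E_i$ its fixed algebra. If there is a form, then the involution is non-trivial on $E'_i$, because $|A_i|$ is odd or $E'_i\supseteq\F_{q^2}$. So there is an $A_0$-invariant and $x$-invariant form of the required kind on $V'$. Indeed, take a hermitian or skew-hermitian form on $E'_i\otimes J_{j_i}$ that is invariant under $u$ and the $\lambda(b)$, extend scalars to $E_i$, take the trace to $\F$, and transport along $A_0$-orbits. The isometry class of $(V',x)$ depends only on the underlying module, so we may assume that this is the given form.

On $V_0$, let $A_0$ act trivially if $p=2$. For odd $p$, write $V_0$ as an orthogonal sum of tensor products $M_j\otimes J_j$, and let $A_0$ act through $\lambda$. In both cases it centralises a Sylow $\ell$-subgroup $K_0$ of the centraliser of $x$ in $I(V_0)$. We have now embedded $A_0$ in $N_x$. Put $R=(R'\cap G)\times K_0$ and $\tilde R=R\rtimes A_0$. The group $R'$ normalises $\tilde R$, and $R'/(R'\cap G)$ is cyclic of order prime to $p$.

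{\bf Step 2} (extending $\psi_\mu$). For each $R_i$ choose the gradings and the elements $y$ over $E'_i$, compatibly along $A_0$-orbits. We claim that every $\psi_\mu$ extends to a representation of $H_\mu\rtimes A_i$ over $k$. This is clear if $\psi_\mu$ is linear, so assume that it is not.

For odd $p$, the quotient $H_\mu/\ker\theta_\mu$ is a Heisenberg group. The action of $A_i$ commutes with the involution $(-1)^{\deg}$, so it factors through the symplectic group, and we use the Weil representation \cite{Ge}.

Let $p=2$. Then $\psi_\mu$ is $\Q$-valued, hence realisable over $k$. For odd $\ell$, its canonical coprime extension is $\Q$-valued, and is therefore also realisable over $k$. For $\ell=2$ we are in the unitary case, so $E_i=\F_{q^2}\otimes_{\F_q}\F_{q^d}$, and $A_i$ acts through a 2-subgroup $\gen\sigma$ of $\Gal(\F_{q^d}/\F_q)$. We may assume that $d$ is even. Then $R_i=\GL_m(q^d)$, and $\sigma$ is a field automorphism, possibly composed with the inverse transpose. Let $B$, respectively $B'$, consist of the elements $1+X$ with $X$ of degree 1 that vanish on the odd, respectively even, part of the natural module. These are elementary abelian groups of the same square order, permuted by $\sigma$. So Lemma \ref{fourier} applies to $H_\mu/\ker\theta_\mu$.

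{\bf Step 3} (conclusion). Let $\xi\in\Irr(R)$ lie under $\bigotimes\xi_i\otimes\xi_0\in\Irr(R'\times K_0)$. Use Theorem \ref{kaw} to choose the $\mu_i$ as in Proposition \ref{upperL}, and put
$$
H=\prod H_{\mu_i}\times K_0,\qquad\psi=\bigotimes\psi_{\mu_i}\otimes\xi_0.
$$
As before, we may assume that $\xi$ contains $\psi$, and then the stabiliser $D$ of $\xi$ in $A_0\times\Gamma$ fixes $(H,\psi)$. By Step 2 and tensor induction, and since $\xi_0$ is realisable over $k(\xi_0)$, the character $\psi$ extends semilinearly to $H\rtimes D$. By Lemma \ref{multone}, every stable $f$ extends to a $\Z_{(\ell)}$-combination of $k$-representations of the preimage $P_0\le P$ of $A_0$.

If $\ell\ne p$, this extension is $\Q$-valued, because $k\cap\Q(\zeta_{|P|})=\Q$. So twice it lies in $R_\Q(P_0)_{(\ell)}$. If $\ell=p$, restriction of scalars to $\Q$ costs a factor $[k:\Q]$, which is $p-1$ or 2. The result follows from Lemma \ref{ext}(1).
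\end{proof}

\subsection*{Symplectic and orthogonal groups at $\ell=2$}

\begin{lemma}\label{mfree}
Let $s$ be a semisimple isometry of odd order of a symplectic or orthogonal space $M$, and $R$ its centraliser in $I(M)$. Every irreducible character of $R$ extends to its stabiliser in the normaliser of $\gen s$. The same holds if the factor $I(\ker(s-1))$ of $R$ is replaced by a subgroup of index $2$.
\end{lemma}

\begin{proof}
By tensor induction it suffices to treat one isotypic summand of $M$. If it is $\ker(s-1)$, or $E^m$ with $E$ a field, then the relevant quotient is cyclic. Otherwise it is $U\oplus U^*$, with $R=\GL_m(q^d)$. The normaliser then lies in $R\gen{\sigma,\iota}$, where $\sigma$ is the coordinatewise Frobenius, and $\iota(v,v')=(v',\pm v)$ commutes with $\sigma$. Let $\gen{\sigma'}$ be the stabiliser of $\chi\in\Irr(R)$ in $\gen\sigma$. By Shintani descent \cite[Theorem 1]{Sh}, an extension of $\chi$ to $R\gen{\sigma'}$ does not vanish at $\sigma'$. It is therefore fixed by the stabiliser of $\chi$ in $\gen{\sigma,\iota}$. The remaining quotient has order at most 2, so it extends further.
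\end{proof}

\begin{proposition}\label{upperS}
Let $G$ be $\Sp(V)$ or $\Omega(V)$, with $N\ge4$. If $q$ is odd, then $e(G)\le\max(4t,8N)$. If $q$ is even, then $e(G)\le\max(4,N^*)$, with $N^*$ as in Theorem \ref{main2}.
\end{proposition}

\begin{proof}
By Proposition \ref{upperU} we may take $\ell=2$. Let $f$ be stable.

{\bf Case 1} ($q$ odd). Write $V$ as an orthogonal sum $\bigoplus M_j\otimes J_j$, with $s$ acting on the $M_j$. Let $\hat R$ be the centraliser of $s$ in $\prod I(M_j)$. Let $\hat N$ be generated by the normaliser of $\gen s$ in $\prod I(M_j)$ and by the $\lambda(b)$, which are central in $\hat N$. By Lemma \ref{mfree}, irreducible characters of $\hat R$ extend to their stabilisers in $\hat N$. As $\hat N/\hat R$ is abelian, restriction from $\hat N$ to $\hat R$ is multiplicity-free.

Let $P_0\le P$ be the subgroup on which $c$ is a square in $\F_q$. After conjugation we may assume that $P_0\le\hat N$. The group $R=\hat R\cap G$ has index at most 4 in $\hat R$. So the non-zero multiplicities in restrictions from $RP_0$ to $R$, which are powers of 2, divide 4. Hence $4f$ extends to $\Char(P_0)_{(2)}$.

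The image of $A$ in $\Aut\gen s$ permutes the eigenvalues of $s$ faithfully, so its exponent is at most $N$. If $q$ is a square, then $P_0=P$, and $A$ has exponent at most $\max(t,N)$. If not, then $[P:P_0]\le2$, and $P_0/K$ has exponent at most $\max(t/2,N)$. Now apply Lemma \ref{ext}(3) and (1).

{\bf Case 2} ($q$ even). Here $x=s$. Write $V=V_1\perp V_2$, where $V_2$ accounts for the eigenvalues $\ne1$ of multiplicity at most 2. Accordingly $Z_x=Z_1\times Z_2$ and $K=K_1\times K_2$, with $K_2$ elementary abelian. Write $f=\sum f_\theta\otimes\theta$, with $\theta\in\Irr(K_2)$. By Lemma \ref{borel}, applied in $I(V_2)$, each $\theta$ extends to a sign character of its stabiliser $P_\theta$. Let $P_1$ be the image of $P_\theta$ in $I(V_1)$. By Lemma \ref{mfree}, $f_\theta$ extends to $\Char(P_1)_{(2)}$.

The abelian group $P_1/K_1$ embeds in the product of $C_2$ and the symmetric group on the eigenvalues $\ne1$ of $s$ on $V_1$. There are at most $N/3$ of these. An element with a cycle of length exactly $N/3$ sends some maximal totally singular subspace to one meeting it in codimension 3, over $\bar\F_q$, so it does not lie in $\Omega(V)$. Thus $w=\max(4,N^*)$ annihilates $P_1/K_1$. By Lemma \ref{ext}(3), $wf_\theta\otimes\theta$ extends rationally to $P_\theta$. Induce to $P$ and sum over the $P$-orbits of $\theta$ to see that $wf$ is extendible.
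\end{proof}

\section{Exceptional groups and groups of small rank}\label{sSmall}

Let $S$ be a simple group of Lie type, and $W$ the Weyl group of the ambient algebraic group. For $x=su$, the image of $N_x$ in $\Aut\gen s$ is a section of $W$. So $|A|$ divides $(p-1)|W|$.

\begin{proposition}\label{upperE}
For $S$ of exceptional type, $e(S)$ divides $2(p-1)|W|$. It divides $2t|W|$ if $p$ exceeds an absolute constant.
\end{proposition}

\begin{proof}
The first claim is now clear. Let $p$ be large, $\ell$ odd and $u\ne1$. There is a homomorphism over $\F_q$ from $\SL_2$ to the centraliser of $s$ that sends the standard unipotent element to $u$. Its image is centralised by a complement to the unipotent radical in the centraliser of $x$ \cite[\S5.5]{Ca}, so we may assume that it is centralised by $K$. Let $B$ be the image of the Sylow $\ell$-subgroup of the diagonal torus of $\SL_2(p)$. It normalises $\gen x$ and acts faithfully on $\gen u$. So we may assume that $K\times B\le P$, with index dividing $|W|$. Apply Lemma \ref{ext}(1).
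\end{proof}

\begin{proposition}\label{small}
The simple groups $\Sp_4(2^a)$, $G_2(4^a)$, ${}^2B_2(q)$ and ${}^2G_2(q)$ have $\CH=1$. The simple groups $\PSU_3(2^a)$ and $\PSU_5(4)$ have $\C=1$.
\end{proposition}

\begin{proof}
We begin with two remarks for $\ell=p=2$. First, if all simple components of the connected centraliser of $x$ have type $A_1$, then $K$ is abelian, and $X_x=0$ by Lemmas \ref{borel} and \ref{ext}(2). Second, if $S$ has no quaternionic characters, then $X_1=0$. Indeed, every $\Q$-valued character is then afforded over $\mathbb R$, so its restriction to a 2-group is afforded over $\Q$.

{\bf Case 1} ($\Sp_4(2^a)$). Odd $\ell$ are covered by Proposition \ref{upperU}. For $\ell=2$ the two remarks suffice, as there are no quaternionic characters \cite{Vi}.

{\bf Case 2} ($G_2(4^a)$). There are no quaternionic characters \cite{TV}. So for $\ell=2$ it remains to treat $x$ of order 3 with $N_x=\SL_3(q).2$. By Lemma \ref{borel} and its proof, $P=K\rtimes\gen\sigma$, where the involution $\sigma$ interchanges the two simple root subgroups of $K$ and centralises $Z(K)$. The non-linear characters of $K$ are extendible by Lemma \ref{fourier}, since $q$ is a square. The orbit sums of linear ones are extendible by Lemma \ref{ext}(2).

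If $\ell$ is odd and $A\ne1$, then $\ell=3$, $s\ne1$, and the root system of the centraliser of $s$ is invariant under a rotation of order 3. It is then empty, because $3\nmid|s|$. So $K$ lies in a maximal torus. The elements of $P\setminus K$ are monomial matrices in a subgroup $\SL_3$ that lie over 3-cycles, so they have order 3. Lemma \ref{ext}(2) applies.

{\bf Case 3} (Suzuki and Ree groups, see \cite{Su,Wd}). For ${}^2B_2(q)$ only $\ell=2$ matters. If $x\ne1$, then $K=1$. If $x=1$, then the non-linear irreducible characters of $K$ are not real. For ${}^2G_2(q)$ only $\ell=2,3$ matter. The Sylow 2-subgroups are elementary abelian. For $\ell=3$, either $|x|\le2$ and $A=1$, or $K=1$. In all cases $X_x=0$.

{\bf Case 4} (unitary groups). By Proposition \ref{upperU} take $\ell=2$. Let $\chi\in R_\Q(S)$. Clearly $\chi_1$ is extendible. The first remark covers all $x\ne1$ in $\PSU_3(2^a)$. In $\PSU_5(4)$, it leaves those $x\ne1$ whose lifts to $\SU_5(4)$ have an eigenvalue of multiplicity at least 3. This eigenvalue is a fifth root of unity, so we can scale it to be 1 inside $\SU_5(4)$. Thus $x=\diag(1,1,1,x')$ with $x'\in\SU_2(4)\cong A_5$ of order 3 or 5, and $\gen x\rtimes P=D\times K$ with $D$ dihedral. All representations of $D$ are real, so quaternionic characters of $K$ have even multiplicity in $\chi_x$. Hence $\chi_x\in R_\Q(K)$, and it extends to $P=C_2\times K$.
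\end{proof}

\section{The Weil character and the reflection character}\label{sTwo}

\begin{proposition}\label{weil}
Let $S$ be a simple group of Lie type in odd characteristic, not of type $A_n$, ${}^2A_n$ or ${}^2G_2$. Then $\C(S)$ has even order.
\end{proposition}

\begin{proof}
Let $S\le\mathbf G^F$ with $\mathbf G$ adjoint, and let $\tilde\alpha$ be the highest root. Exactly one simple root $\alpha_0$ is not orthogonal to $\tilde\alpha$. It satisfies $\langle\alpha_0,\tilde\alpha^\vee\rangle=1$ and has coefficient 2 in $\tilde\alpha$. The height of $\tilde\alpha$ is $h-1$, where the Coxeter number $h$ is even. Let $\mathbf J\cong\SL_2$ correspond to $\pm\tilde\alpha$, let $\mathbf T$ be its diagonal torus, and let $\mathbf L$ be the centraliser of $\mathbf T$. Take for $x$ a regular unipotent element of $\mathbf L^F$ in the standard Borel subgroup. Let $\mathbf Z$ and $\mathbf N$ be the centraliser and the normaliser of $\gen x$ in $\mathbf G$, and let $c\colon\mathbf N\to\F_p^\times$ give the action on $\gen x/\gen{x^p}$.

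The group $\mathbf Z\cap\mathbf L$ is the product of $\mathbf T$ and a unipotent group. So $\mathbf T$ is a maximal torus of $\mathbf Z$, and $\mathbf Z^\circ=\mathbf U\mathbf J$, with $\mathbf U$ the unipotent radical. By the Frattini argument, $\mathbf Z/\mathbf Z^\circ$ is a $p$-group, and $\mathbf N=\mathbf U\mathbf J\mathbf D$, where $\mathbf D$ is the kernel of $\tilde\alpha$ on $\mathbf N\cap\mathbf L$. In particular, for $\ell=2$ we may take $K$ to be a Sylow subgroup of $\mathbf J^F=\SL_2(q)$.

The group $\mathbf D$ centralises $\mathbf J$. It lies in the Borel subgroup of $\mathbf L$ containing $x$, and every simple root of $\mathbf L$ restricts to $c$ on it. So $\alpha_0^2c^{h-3}=1$ on $\mathbf D$. The character $b=\alpha_0c^{(h-2)/2}$ thus satisfies $b^2=c$ and $b(\tilde\alpha^\vee(-1))=-1$. Hence $vgd\mapsto b(d)g$ is a well-defined $F$-equivariant homomorphism $\mathbf U\mathbf J\mathbf D\to\GL_2$. It gives $\varphi\colon N_x\to\GL_2(q)$ with $\det\varphi=c$.

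Let $H$ be the Heisenberg group of $\F_q^2$, so that $\GL_2(q)$ acts on $Z(H)=\F_q$ by the determinant. Let $\rho$ be induced to $H\rtimes\GL_2(q)$ from a Weil character $\omega$ of $H\rtimes\SL_2(q)$ \cite{Ge}. It is irreducible and $\Q$-valued. The vectors fixed by the line $\F_q\times0\le H$ form the regular representation of $\{\diag(1,*)\}$. So $\rho$ occurs once in a permutation character, and $m(\rho)=1$.

Pull $\rho$ back to $\gen x\rtimes P$ by sending $x$ to $1\in Z(H)$ and using $\varphi$ on $P$. On semisimple elements all Weil characters agree, so $\rho_x=-\omega|_K$, and this is stable. The group $K$ is generalised quaternion of order $(q^2-1)_2$, which does not divide $\omega(1)-\omega(-1)=q-(-1)^{(q-1)/2}$. Apply Lemma \ref{lift} and Corollary \ref{test}(2).
\end{proof}

Let $\kappa$ be the cuspidal unipotent character of $\GU_3(q)$. It is trivial on the centre, and
$$
\kappa(g)=\frac{-1}{q+1}\sum_{a^{q+1}=1}(-q)^{\dim\ker(g-a)}.
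$$
For even $q$, its restriction to a Sylow 2-subgroup is the sum of the $q-1$ irreducible characters of degree $q$. These factor through extraspecial groups of minus type, so they are $\Q$-valued and quaternionic.

For a connected reductive group $\mathbf G$ over $\F_q$ define
$$
\rho_{\mathbf G}=\sum_{\mathbf T}\frac{|\mathbf T^F|}{|\mathbf G^F|}\operatorname{trace}\bigl(q^{-1}F\mid X(\mathbf T)\otimes\Q\bigr)\,R_{\mathbf T}^{\mathbf G}(1),
$$
the sum taken over all $F$-stable maximal tori. Suppose that $\mathbf G$ is simple and simply laced. Then the reflection character of $W$ is alone in its family, so $\pm\rho_{\mathbf G}$ is an irreducible character \cite[Ch.~4]{Lu2}, and it is $\Q$-valued. Unless the type is ${}^2A_{2n}$, the Frobenius $F$ fixes a node of the Dynkin diagram. The Weyl group of the corresponding maximal parabolic subgroup fixes exactly a line in $X(\mathbf T)\otimes\Q$. So $\rho_{\mathbf G}$ occurs once in the permutation character on its cosets, and $\rho_{\mathbf G}\in R_\Q(\mathbf G^F)$. In all types, $2\rho_{\mathbf G}\in R_\Q(\mathbf G^F)$.

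\begin{lemma}\label{refl}
Let $\mathbf G$ be simple and simply laced. Let $s\in\mathbf G^F$ be semisimple of odd order, and suppose that its connected centraliser $\mathbf H$ has an $F$-stable simple component $\mathbf J$ of type ${}^2A_2$. If $S\le\mathbf G^F$ contains $s$ and the unipotent elements of $\mathbf J^F$, then the order of $\rho_{\mathbf G}|_S$ in $\CH(S)$ is divisible by $\max(2,t)$.
\end{lemma}

\begin{proof}
By the character formula \cite[4.2]{DL}, $\rho_{\mathbf G}(sg)=\rho_{\mathbf H}(g)$ for $g\in\mathbf H^F$ of order prime to $|s|$. By additivity of the trace, $\rho_{\mathbf H}$ is a constant plus the sum of the functions $\rho$ of the $F$-stable simple components. Since $\rho_{\mathbf J}=-\kappa$, we get $\rho_{\mathbf G}(sg)=\text{const}-\kappa(g)$ for such $g\in\mathbf J^F$.

For even $q$, apply Corollary \ref{test}(3) with $x=s$. For odd $q$, take $x=su$ with $u\in\SU_3(q)$ a transvection. The torus $\F_{q^2}^\times$ acts on its root subgroup through the norm. So $\gen u$ is normalised by a cyclic group $Y$ of order $t(q+1)_2$, whose involution $z$ centralises $u$. As $\kappa(u)=-q$ and $\kappa(uz)=1$, Corollary \ref{test}(2) applies.
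\end{proof}

\begin{proposition}\label{lowerE}
For even $q$, the following simple groups have $\C\ne1$: $\Sp_N(q)$ with $N\ge6$, $\Omega_N^\pm(q)$ with $N\ge8$, and all exceptional groups other than ${}^2B_2(q)$ and $G_2(4^a)$. For odd $q$, every exceptional group $S$ other than ${}^2G_2(q)$ has $t\mid e(S)$, and $\C(S)$ has exponent at least $t/2$.
\end{proposition}

\begin{proof}
By Proposition \ref{weil} we may assume that $q$ is even or $t\ge4$. Then the odd part $r$ of $q+1$ is at least 3. Let $a\in\F_{q^2}^\times$ have order $r$. We exhibit $\mathbf G$ and $s$ as in Lemma \ref{refl}.
\begin{itemize}
\item For $\Omega_N^\pm(q)$ and for $\Sp_N(q)<\Omega_{N+2}^+(q)$, with $q$ even, take the scalar $a$ in $\GU_3(q)<\Omega_6^-(q)$.
\item For ${}^3D_4(q)$, take a generator of the cyclic group of order $q^2-q+1$ that centralises a long root subgroup $\SU_3(q)$ \cite{Kd}.
\item The groups $F_4$, $E_7$ and $E_8$ have a maximal torus on which $F$ acts as $-q$. Every root subsystem is then $F$-stable, and every component $A_2$ is twisted. Take $s=\varpi_i^\vee(a)$, for a fundamental coweight in Bourbaki's numbering. If $r\ge5$, take $i=3,4,6$ respectively; the centralisers have semisimple types $A_2\tilde A_1$, $A_2A_1A_3$, $A_2D_5$. If $r=3$, take $i=2,3,7$; the types are $A_2\tilde A_2$, $A_2A_5$, $A_2E_6$. For $E_7$ and $E_8$ this suffices. For $F_4<E_6$, the long $A_2$ remains a component of the centraliser in $E_6$. This covers $F_4(q)$, $E_6(q)$ and ${}^2E_6(q)$.
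\item For ${}^2F_4(q)<F_4(q)<E_6(q)$, take $s$ of order 3. Its centraliser $\SU_3(q)$ \cite{Ma} lies diagonally in $A_2\tilde A_2$. In $E_6$, the factor $\tilde A_2$ lies in two components interchanged by $F$, which do not contribute to $\rho_{\mathbf H}$. So the proof of Lemma \ref{refl} applies unchanged.
\item For $G_2(q)<D_4(q)$ with $3\mid q+1$, take a generator of the centre of $\SU_3(q)$.
\end{itemize}
There remains $G_2(q)$ with $q\equiv1\bmod4$ and $r\ge5$. An element $s$ of order $r$ in a short root $\SL_2(q)$ has centraliser $\GU_2(q)$. Let $x=su$, with $u$ a transvection in it. Then $|K|=2$, and the torus $\F_{q^2}^\times<\GU_2(q)$ contains a cyclic subgroup $Y\ge K$ of $N_x$ of order $2t$. Apply Corollary \ref{test}(2) and (4) to the sign character of $K$.
\end{proof}

\section{$\PSL_n(q)$ and $\PSU_n(q)$}

From now on $\ell=2$. Recall that a crossed product algebra whose cocycle consists of roots of unity splits at every finite place where the field extension is unramified.

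\begin{theorem}\label{psl}
Let $n\ge3$, $g=\gcd(n,q-1)_2$ and $h=\bigl(\frac{q-1}{p-1}\bigr)_2$. Then $\C(\PSL_n(q))$ and $\CH(\PSL_n(q))$ have exponent $\max(1,g/h)$.
\end{theorem}

\begin{proof}
The upper bound follows from Propositions \ref{upperL} and \ref{upperU}. Assume that $g>h$, so $q$ is odd and $d=n-2$ is even. If $n=4$ and $q+1$ is a power of 2, then $q$ is prime and $g/h=2$. In this case $\CH\ne1$ by \cite[Theorem 1.2]{BD}, and all Schur indices are 1 by \cite[Lemma 5.6(1)]{Tu}. Otherwise, by Zsigmondy's theorem, $q$ has order $d$ modulo some odd prime.

We vary the construction of \cite[\S6]{BD}. Let $V=\F_q^2\oplus\F_{q^d}$ and $x=su$, where $u$ is a transvection on $\F_q^2$, and $s$ generates the odd part of the norm one subgroup of $\F_{q^d}^\times$. Let $b$ and $\sigma$ generate the Sylow 2-subgroups of $\F_{q^d}^\times$ and of $\Gal(\F_{q^d}/\F_q)$. Let $c=\diag(\det b^h,1)\in\GL_2(p)$, an element of order $t$. A Sylow 2-subgroup of the normaliser of $\gen x$ in $\PGL_n(q)$ is
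$$
\tilde P=\gen b\rtimes A,\qquad A=\gen\sigma\times\gen c.
$$
The subgroup $P$ consists of the elements whose determinant is an $n$-th power, and $K=\gen{b^g}$. Note that $\det\sigma=-1$.

Let $\tilde\theta$ be a character of $\gen b$ of order $(q^2-1)_2$, and $\theta=\tilde\theta|_K$. The function $f=\tr\theta$ is stable, as its values depend only on the orders of elements. The group $Y=\gen{b^{-h}c}\le P$ meets $K$ in $\gen{b^{ht}}$, of index $t$. There $\theta$ restricts to a character of order $(q+1)_2$, which has multiplicity $ht/g$ in $f$. By Corollary \ref{test}(1), the order of $f$ is divisible by $g/h$.

It remains to show that $m(\tau_\theta)=1$. The simple algebra of $\tau_\theta$ is the crossed product of $L=\Q(\psi,\theta)$ by $A$, with the cocycle of $P/\ker\theta$. Its centre is $E=L^A$. Since $A$ acts faithfully on $\Q(\psi)$, we need only consider real places and places dividing $|x|$.

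\emph{Real places.} These occur only if some element of $A$ inverts $x$ and $\theta$. If $4\mid d$, then $g=2$ and $\theta$ has order at least 4, so the involution in $\gen\sigma$ does not invert $\theta$. If $d\equiv2\bmod4$, then complex conjugation lifts to the involution $\sigma c^{t/2}\in P$, so the algebra splits.

\emph{Places above $p$.} Put $\tilde L=\Q(\psi,\tilde\theta)$. The character of $\gen x\rtimes\tilde P$ induced from $\psi\tilde\theta$ restricts to $\tau_\theta$, and is realisable over $\tilde L^A$. The order of $q$ modulo the order of $\psi$ is even, and $\tilde\theta^{q^2}=\tilde\theta$. So the places above $p$ split completely in the 2-extension $\tilde L/L$. The decomposition group of $\tilde L/E$ thus has order at most $|A|$. It contains $A$, because $\sigma$ acts as a power of Frobenius and $c$ through inertia. Hence these places split completely in $\tilde L^A/E$, and the algebra splits.

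\emph{Places above a prime $r$ dividing $|s|$.} The element $\sigma^2\in P$ is central modulo $\ker\theta$, so the cocycle is inflated from $A/\gen{\sigma^2}$. The inertia group lies in $\gen\sigma$, so we are done unless it contains $\sigma$. Suppose that it does. Then $\sigma$ fixes $\theta$, which forces $q\equiv1\bmod4$. Also, $r$ is the only prime divisor of $|s|$ modulo which $q$ has even order. As $q+1$ has an odd prime divisor, this forces $r\mid q+1$ and $d=2$.

In this case put $\hat\sigma=b^{-ht/2}\sigma$ and $\hat c=b^{-h}c$. In the algebra, $\hat\sigma^2=-1$ and $\hat\sigma\hat c=(-1)^h\hat c\hat\sigma$. Moreover $\sqrt q\in\Q(\zeta_p)$, and $c$ multiplies it by $(-1)^h$. So $\sqrt q\,\hat\sigma$ commutes with $\hat c$ and has square $-q$. The algebra is therefore the tensor product of the cyclic algebras $(L^c/E,-q)$ and $(L^\sigma/E,\hat c^{\,t})$. The first splits above $r$ because $-q\equiv1\bmod r$, and the second because $L^\sigma/E$ is unramified there.
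\end{proof}

\begin{theorem}\label{psu}
Let $S=\PSU_n(q)$ be simple, with $n\ge3$. Then $\max(2,t)$ divides $e(S)$, and $\C(S)$ has exponent at least $t/2$. Moreover $\C(S)\ne1$, unless $S$ is $\PSU_3(2^a)$ or $\PSU_5(4)$.
\end{theorem}

\begin{proof}
If $q+1$ is not a power of 2, then $\SU_n(q)$ has a diagonal element of odd order with an eigenspace of dimension exactly 3. Lemma \ref{refl} then gives the first two claims. It also gives the third if $n$ is even or $t\ge4$. If $q+1$ is a power of 2, then $t=2$, and only the third claim needs proof. This leaves three cases.

{\bf Case A:} $q$ is even, $n\ge5$ is odd, and $(n,q)\ne(5,4)$. Choose a prime $r\mid q+1$, with $r\ne5$ if $n=5$; this is possible by Zsigmondy's theorem. For $a$ of order $r$, let $x$ be
$$
\diag(a^{3-n}I_3,a^3I_{n-3}),\qquad\diag(I_3,aI_{n-3})\qquad\text{or}\qquad\diag(I_3,aI_{n-4},a^4),
$$
according as $r\nmid n$, or $3=r\mid n$, or $3\ne r\mid n$. Since $r\ne7$, the eigenvalues have distinct multiplicities, so $N_x=Z_x$. Let $f$ be given by $\kappa$ on the 3-dimensional eigenspace. It is non-zero in $X_x$ by Corollary \ref{test}(3). As 2 has even order modulo $r$, the field $\Q(\zeta_r)$ splits Hamilton's quaternions. So every $\tau_\xi=\psi\xi$ has Schur index 1.

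{\bf Case B:} $n$ is odd, $p\equiv3\bmod4$, and $q$ is a square. Choose a prime $r\ge5$ dividing $q+1$, and $a$ of order $r$. With $u\in\SU_2(q)$ a transvection, let $x=\diag(a^{2-n}u,a^2I_{n-2})$ if $r\nmid n$, and $x=\diag(u,aI_{n-3},a^3)$ otherwise. Then $A$ has order 2. It is generated by an element of $\SU_2(q)$ that inverts $u$ and has square $-1$. The group $K$ acts on the first block by a sign character $\theta$, which is stable, and non-zero in $X_x$ by Corollary \ref{test}(2). The algebra of $\tau_\theta$ is the quaternion algebra $(-p,-1)$ over a field containing $\zeta_r$. Over $\Q$ this algebra ramifies only at $p$ and $\infty$, and $p$ has even order modulo $r$. So $m(\tau_\theta)=1$.

{\bf Case C:} $q\equiv3\bmod4$, and either $n$ is odd or $q+1$ is a power of 2. Let $x$ be unipotent, of Jordan type $(2,n-2)$ for odd $n$ and $(2,1,n-3)$ for even $n$. Then $|A|=2$. Write $V=\bigoplus M_j\otimes J_j$, and put $j=n-2$ for odd $n$, and $j=1$ for even $n$. The multiplicity spaces are canonical subquotients of $\ker(x-1)$, so $N_x$ acts on $\Hom(M_2,M_j)$. Let $\pi$ be the Brauer character of this action on $P$, and let $\xi=\pi|_K$. Then $\tr\xi$ is stable. Let $\zeta$ be a root of unity of order $2(q+1)_2$.

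An element of $K$ acts on the line $M_2$ by a scalar of norm 1, and an element of $P\setminus K$ by a scalar of norm $-1$. Both act unitarily on $M_j$. If $n\ne4$, it follows that $\xi$ is linear of order $(q+1)_2$, and $\pi$ has twice that order. If $n=4$, the determinant condition shows that $K$ acts as a Sylow subgroup of
$$
\SU_2(q)\cdot\{a^2:a^{q+1}=1\}.
$$
So $\xi$ is irreducible of degree 2. An element of $P\setminus K$ with a fixed vector on $M_1$ shows that $\pi$ takes a value Galois conjugate to $\pm(\zeta-\zeta^3)$. In all cases the automorphism $\zeta\mapsto-\zeta$ fixes $\xi$ and interchanges its two extensions. Hence $\tr\xi$ is not extendible.

Suppose that $(n,q)\ne(4,3)$. Then $\zeta_4\in\Q(\xi)$, so $E=\Q(\tau_\xi)$ has no real places. The character $\tau_\xi$ is the product of $\pi$ and a character of the dihedral group of order $2p$, so it is realisable over $E(\zeta)$. Its local indices above $p$ are 1, since $\zeta\in\Q_p(\zeta_4)$. They are 1 above 2 because $\zeta_4\in E$ \cite{Ya}, and no other prime divides $|\gen xP|$. So $m(\tau_\xi)=1$.

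Finally, for $(n,q)=(4,3)$ the action embeds $P$, of order 16, in $\SL_2(9)$. So $P\cong Q_{16}$, $K\cong Q_8$, and $\xi$ is $\Q$-valued. Its order in $X_x$ is divisible by 4, by Corollary \ref{test}(2), and we conclude by Corollary \ref{test}(4).
\end{proof}

\section{$\PSp_N(q)$ and ${\rm P}\Omega_N(q)$}\label{sSp}

\begin{theorem}\label{spodd}
Let $q$ be odd, and let $S$ be simple symplectic of dimension $N\ge4$ or orthogonal of dimension $N\ge7$. Then $e(S)\ge\max(t/2,N/6)$, and the exponent of $\C(S)$ is at least half of this bound.
\end{theorem}

\begin{proof}
Let $d$ be a power of 2 with $q^d\equiv1\bmod4$. Give $M=\F_{q^{2d}}$ the alternating form $\Tr_{M/\F_q}(\delta v\bar v')$, where $\bar v=v^{q^d}$ and $\bar\delta=-\delta$. Let $s\in M^\times$ have order $(q^d+1)/2$. Its centraliser in $\Sp(M)$ is $\gen s\times\{\pm1\}$. Define $x=su$ by the orthogonal decomposition
$$
V=\begin{cases}
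M\oplus J_{N-2d}&\text{symplectic, }2d<N,\\
(M\otimes J_2)\oplus J_{N-4d}&\text{orthogonal, $N$ odd, }4d\le N-3,\\
(M\otimes J_2)\oplus J_{N-4d-1}\oplus J_1&\text{orthogonal, $N$ even, }4d\le N-3,
\end{cases}
$$
where the blocks are taken over $\F_q$, and the form on $J_1$ is scaled to give the required type. A Sylow 2-subgroup of the centraliser in $I(V)$ consists of the signs on the summands. Let $f$ be the product of the signs on the first and the last summand. It is trivial on $-1$, so it defines a stable character for $S$.

Let $d\ge2$. There is a 2-element $y\in\Sp(M)$ with $ysy^{-1}=s^q$. Its power $y^d$ has the form $v\mapsto a\bar v$, and $a\bar a=-1$ because it preserves the form. So $y^{2d}=-1$ on $M$. In the orthogonal case $y\in\Omega(V)$, since $\Sp(M)$ is perfect. By Corollary \ref{test}(2), the order of $f$ is divisible by $2d$. For $N\ge12$, the largest admissible $d$ has $2d\ge N/6$. For $N\le12$ use Proposition \ref{weil}.

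If $t\ge4$, take $d=1$ and $y=\lambda(b)$, with $b\in\F_p^\times$ of order $t$. In the orthogonal case $y\in\Omega(V)$, since the cocharacter $\lambda$ lifts to the spin group. Now $y^{t/2}$ acts as $-1$ exactly on the blocks of even size, so $f(y^{t/2})=-1$. Hence the order of $f$ is divisible by $t/2$. The claim about $\C(S)$ follows from Corollary \ref{test}(4).
\end{proof}

\begin{theorem}\label{speven}
Let $q$ be even, and let $d\ge4$ be a power of $2$. Let $S=\Sp_N(q)$ with $N\ge6d$, or $S=\Omega_N^\pm(q)$ with $N>6d$. Then $2d$ divides $e(S)$, and $\C(S)$ has exponent at least $d$.
\end{theorem}

\begin{proof}
Put $Q=q^d$. The standard hermitian form makes $\F_{Q^2}^3$ into a quadratic space of dimension $6d$ over $\F_q$. Its isometry group contains $\GU_3(Q)\rtimes\gen\sigma$, where $\sigma$ is the coordinatewise $q$-th power map, of order $2d$. Embed this space in $V$. In the orthogonal case, multiply $\sigma$ by a transvection on the complement if necessary, so that it lies in $S$. Let $x$ be a scalar of order $Q+1$ in $\GU_3(Q)$. Then $\GU_3(Q)$ is a direct factor of $Z_x$, and its character $\kappa$ defines a stable $f$.

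Choose a $\sigma$-stable Sylow 2-subgroup $K_1$ of $\GU_3(Q)$. As $Q-1$ is odd, $\sigma$ fixes some irreducible constituent $\xi$ of $\kappa|_{K_1}$. We claim that the $2d$ extensions of $\xi$ to $Y=K_1\rtimes\gen\sigma$ are Galois conjugate.

The first \'etale cohomology of the Fermat curve $X_0^{Q+1}+X_1^{Q+1}+X_2^{Q+1}=0$ affords $\kappa$, and the $Q^2$-Frobenius acts on it as $-Q$ \cite{Lu1}. The $q$-Frobenius $\Phi$ induces $\sigma$ on $\GU_3(Q)$, and $\Phi^{2d}=-Q$. For each root $\alpha$ of $T^{2d}+Q$, letting $\sigma$ act as $\Phi/\alpha$ on the $\xi$-isotypic part gives an extension $\xi_\alpha$, and these are all the extensions. The traces of the endomorphisms $g\Phi^j$ are integers, and $\xi$ is $\Q$-valued. So $\alpha^j\xi_\alpha(g\sigma^j)$ is rational and independent of $\alpha$. Thus the Galois group permutes the $\xi_\alpha$ as it permutes the $\alpha$. Since $Q$ is a fourth power, $T^{2d}+Q$ is irreducible over $\Q$ by Capelli's criterion. This proves the claim.

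Consequently $\xi$ has multiplicity divisible by $2d$ in every rational representation of $Y$, whereas it occurs once in $f$. So $2d$ divides the order of $f$. The constituents of $f$ are $\Q$-valued, and Corollary \ref{test} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorems \ref{main1} and \ref{main2}]
Part (1) of Theorem \ref{main2} is Theorem \ref{psl}. The upper bounds in (2)--(5) are Propositions \ref{upperU}, \ref{upperS} and \ref{upperE}. The lower bounds are Proposition \ref{lowerE} and Theorems \ref{psu}, \ref{spodd} and \ref{speven}, the last with $2d=N^*$.

In Theorem \ref{main1}, the linear groups are covered by \cite[\S5]{BD} and Theorem \ref{psl}. The other listed groups have the stated properties by Proposition \ref{small}, and $\PSU_3(2^a)$ and $\PSU_5(4)$ have $\CH\ne1$ by Theorem \ref{psu}. Every remaining group has $\C\ne1$: by Theorem \ref{psu} if it is unitary, and otherwise by Proposition \ref{weil} for odd $q$ and Proposition \ref{lowerE} for even $q$.
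\end{proof}

\end{document}
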